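\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\QS}{\overline{\mathcal{Q}}}
\newcommand{\Qp}{\overline{Q}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\cdes}{\operatorname{cdes}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill\rule{4pt}{7pt}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf Quasi-Stirling Polynomials via Circular Words}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} A permutation of a multiset is {\em quasi-Stirling} when it has no subsequence $xyxy$ with $x\neq y$. Yan and Zhu found an identity that determines the descent polynomial of these permutations for every multiset, extending identities of Euler and Elizalde. We give a short combinatorial proof of their identity that uses no trees. Once a permutation is closed into a circle, a single cut-and-paste rule, with no cases, turns one copy of the letter $a+1$ into a copy of $a$ and keeps the number of descents. This reduces the identity to multisets with at most one repeated letter, where it amounts to counting balls in boxes. The same rule proves the theorem of Yan, Yang, Huang and Zhu on ascents, descents and plateaux.

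\section{Introduction}

Throughout, $\M=\{1^{k_1},2^{k_2},\ldots,n^{k_n}\}$ is the multiset with $k_i\geq 1$ copies of the letter $i$, where $n\geq 1$, and $K=k_1+\cdots+k_n$ is its size. Given a permutation $\pi=\pi_1\pi_2\ldots\pi_K$ of $\M$, put $\pi_0=\pi_{K+1}=0$. An index $i$ with $0\leq i\leq K$ is a {\em descent}, an {\em ascent} or a {\em plateau} according as $\pi_i>\pi_{i+1}$, $\pi_i<\pi_{i+1}$ or $\pi_i=\pi_{i+1}$. We write $\des(\pi)$ for the number of descents, so the last position always counts as one.

For $\M=\{1,2,\ldots,n\}$, the distribution of descents is given by the Eulerian polynomial $A_n(t)$, which satisfies Euler's identity
$$
\sum_{m=0}^{\infty}m^nt^m=\frac{A_n(t)}{(1-t)^{n+1}}.
$$
MacMahon \cite{MacMahon} extended this to the permutations of any multiset. Gessel and Stanley \cite{Gessel} found an analogue for Stirling permutations, the permutations of $\{1^2,2^2,\ldots,n^2\}$ in which only larger letters stand between two equal ones.

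Archer, Gregory, Pennington and Slayden \cite{Archer} considered a wider class. A {\em crossing} in a word is a subsequence $xyxy$ with $x\neq y$, and a permutation of $\M$ with no crossing is called {\em quasi-Stirling}. (The condition $x\neq y$ is implicit in \cite{YZ} and explicit in \cite{Fang,Fu}.) Let $\QS_{\M}$ be the set of these permutations. The {\em quasi-Stirling polynomial} of $\M$ is
$$
\Qp_{\M}(t)=\sum_{\pi\in\QS_{\M}}t^{\des(\pi)}.
$$
Elizalde \cite{Elizalde} used generating functions to obtain an analogue of Euler's identity for $\M=\{1^2,2^2,\ldots,n^2\}$. Yan and Zhu \cite{YZ} then treated all multisets.

\begin{theorem}{\upshape (\cite{YZ})}\label{main}
For every multiset $\M$ as above,
\begin{equation}\label{eqmain}
\sum_{m=0}^{\infty}\frac{m^n}{K-n+1}\binom{K-n+m}{m}t^m=\frac{\Qp_{\M}(t)}{(1-t)^{K+1}}.
\end{equation}
\end{theorem}

The proof in \cite{YZ} encodes permutations by ordered labeled trees, adds half-edges, passes to trees with blocks, and counts those by a Pr\"ufer-like code. Fu and Li \cite{Fu} gave another proof, which goes through trees with labeled vertices and edges, functional graphs and ordered set partitions.

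The work closest to ours is that of Yan, Yang, Huang and Zhu \cite{YYHZ}. They construct a descent-preserving bijection from $\QS_{\M}$ to $\QS_{\M'}$, where $\M'=\{1^{K-n+1},2,\ldots,n\}$, by repeatedly trading a copy of a letter for a copy of the next smaller letter. Together with MacMahon's formula, this also yields (\ref{eqmain}). Each trade is carried out on the trees of \cite{YZ} and has three cases, which depend on how the two letters are nested. Fang \cite{Fang} recently gave a variant on words, with five cases, that preserves the numbers of decreasing runs of each length.

In this paper we keep the plan of \cite{YYHZ}, one trade at a time, and replace both the trees and the case analysis by the single rule (\ref{rule}) below. The point is to write $0\pi$ around a circle and to treat $0$ as an ordinary letter that may be moved. On a circle two letters are never nested: they simply occupy two disjoint arcs. Viewing noncrossing structures on a circle goes back to Kreweras \cite{Kreweras}, and cyclic descents were used at the individual vertices of trees in \cite{Elizalde,YZ}. Our proof is self-contained, and it gives the main equidistribution result of \cite{YYHZ} as a by-product.

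\begin{corollary}{\upshape (\cite{YYHZ})}\label{coro}
The joint distribution of the numbers of ascents, descents and plateaux on $\QS_{\M}$ depends only on $n$ and $K$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

This section proves Theorem \ref{main} by working with circular words. For a nonempty word $w=w_1w_2\ldots w_\ell$, the {\em circular word} $[w]$ is $w$ taken up to rotation. Its number of {\em cyclic descents} is
$$
\cdes(w)=|\{i\mid 1\leq i\leq \ell,\ w_i>w_{i+1}\}|,\qquad\text{where } w_{\ell+1}=w_1.
$$
Call a word {\em noncrossing} if it has no crossing. A rotation carries a crossing $xyxy$ to $xyxy$ or $yxyx$. Hence both $\cdes(w)$ and the property of being noncrossing depend only on $[w]$.

Let $\C_{\M}$ be the set of noncrossing circular words whose letters form the multiset $\{0\}\cup\M$. The letter $0$ occurs once, so it belongs to no crossing and it marks a unique place to open the circle. Thus $\pi\mapsto[0\pi]$ is a bijection from $\QS_{\M}$ to $\C_{\M}$, and $\des(\pi)=\cdes(0\pi)$. It follows that
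\begin{equation}\label{circle}
\Qp_{\M}(t)=\sum_{[w]\in\C_{\M}}t^{\cdes(w)}.
\end{equation}

We shall deduce (\ref{eqmain}) from two statements. The second is a special case of MacMahon's formula \cite{MacMahon}.

\begin{theorem}\label{thphi}
Suppose that $1\leq a<n$, $b=a+1$ and $k_b\geq 2$. Let $\M^*$ be obtained from $\M$ by changing one $b$ into $a$. Then there is a bijection $\phi:\C_{\M}\rightarrow\C_{\M^*}$ that preserves $\cdes$.
\end{theorem}

\begin{theorem}\label{thbase}
Identity (\ref{eqmain}) holds when $k_2=\cdots=k_n=1$.
\end{theorem}

We first record what happens when a word is cut at two successive copies of a letter. Part (i) is the usual decomposition of noncrossing partitions; compare \cite[Proposition 2.2]{Fang}.

\begin{lemma}\label{lemcut}
Let $x$ be a letter, and let $u$ and $v$ be possibly empty words such that $x$ does not occur in $u$.
\begin{itemize}
\item[{\upshape (i)}] The word $xuxv$ is noncrossing if and only if $u$ and $xv$ are noncrossing and have no letter in common.
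\item[{\upshape (ii)}] We have $\cdes(xuxv)=\cdes(xu)+\cdes(xv)$.
\end{itemize}
\end{lemma}

\pf (i) If $xuxv$ is noncrossing, so are its factors $u$ and $xv$, and a common letter $y$ would produce the crossing $xyxy$. Conversely, assume that $u$ and $xv$ have no common letter and that $xuxv$ has a crossing. If one of the two letters of the crossing occurs in $u$, then both of its entries lie in $u$. The other letter has an entry between them, so it occurs in $u$ too, and the whole crossing lies in $u$. If neither letter occurs in $u$, the crossing lies in $xxv$. It uses at most one of the two initial $x$'s, so $xv$ has a crossing.

(ii) Both sides count the strict decreases between adjacent letters in the two words $xux$ and $xvx$. \qed

\noindent{\bf Proof of Theorem \ref{thphi}.} In this proof, $A$ denotes a word that starts with $a$ and contains no $b$, $B$ a word that starts with $b$ and contains no $a$, and $u$ a possibly empty word containing neither $a$ nor $b$.

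Take a noncrossing circular word in which both $a$ and $b$ occur. Since there is no crossing $abab$, the $a$'s and the $b$'s lie on two disjoint arcs. Cutting just before the first $a$ of the one arc and just before the first $b$ of the other writes the circular word as $[AB]=[BA]$, and this expression is unique.

Now $b$ is repeated in $\M$ and $a$ is repeated in $\M^*$, and both multisets contain both letters. Make one more cut, just before the second $b$ in the first situation and just before the second $a$ in the other. We find that each element of $\C_{\M}$ is uniquely of the form $[bu\,BA]$, and each element of $\C_{\M^*}$ is uniquely of the form $[au\,AB]$. Define $\phi$ by
\begin{equation}\label{rule}
[\,bu\;BA\,]\ \longmapsto\ [\,au\;AB\,].
\end{equation}

For any triple $(u,A,B)$, the left side of (\ref{rule}) has letters $\{0\}\cup\M$ exactly when the right side has letters $\{0\}\cup\M^*$. By Lemma \ref{lemcut}(i), the two sides are noncrossing under the same condition, namely that $u$ and $[AB]=[BA]$ are noncrossing and have no letter in common. So $\C_{\M}$ and $\C_{\M^*}$ are parametrized by the same triples, and $\phi$ is a bijection.

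Finally, since $b=a+1$, each letter of $u$ is either smaller than both $a$ and $b$ or larger than both. Hence $\cdes(bu)=\cdes(au)$, and Lemma \ref{lemcut}(ii) gives
$$
\cdes(bu\,BA)=\cdes(bu)+\cdes(BA)=\cdes(au)+\cdes(AB)=\cdes(au\,AB),
$$
as required. \qed

For example, take $\pi=27175633545$ with $a=4$ and $b=5$. Then $u=02717$, $B=56335$ and $A=4$, so that
$$
[0\pi]=[\,5\,02717\;\;56335\;\;4\,]\ \longmapsto\ [\,4\,02717\;\;4\;\;56335\,].
$$
Opening the new circle at $0$ gives $27174563354$. Like $\pi$, this permutation has five descents.

\noindent{\bf Proof of Theorem \ref{thbase}.} We use barred permutations, as in \cite{Gessel}. Put $r=k_1=K-n+1$. A crossing needs two repeated letters, so every permutation of $\M=\{1^r,2,\ldots,n\}$ is quasi-Stirling.

Distribute the letters of $\M$ among $m$ numbered boxes. There are $\binom{m+r-1}{r}$ ways to place the $r$ identical $1$'s and $m$ ways to place each other letter. The number of distributions is therefore
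$$
m^{n-1}\binom{m+r-1}{r}=\frac{m^n}{r}\binom{m+r-1}{m},
$$
which is the coefficient of $t^m$ on the left of (\ref{eqmain}).

Now list the boxes in order, writing the contents of each box in weakly increasing order followed by a bar. The result is a permutation $\pi$ of $\M$ with $m$ bars in its $K+1$ gaps and at least one bar at every descent, the final one included. Every such barred permutation comes from exactly one distribution. For a fixed $\pi$, the generating function by the number of bars is $t^{\des(\pi)}/(1-t)^{K+1}$. Summing over $\pi$ gives the right side of (\ref{eqmain}). \qed

\noindent{\bf Proof of Theorem \ref{main}.} As long as some letter $b\geq 2$ is repeated, change one $b$ into $b-1$. This leaves $n$ and $K$ fixed, and by (\ref{circle}) and Theorem \ref{thphi} it leaves $\Qp_{\M}(t)$ fixed as well. Each step lowers the sum of the letters, so the process ends at $\M'=\{1^{K-n+1},2,\ldots,n\}$, where Theorem \ref{thbase} applies. \qed

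\noindent{\bf Proof of Corollary \ref{coro}.} The ascents and plateaux of $\pi$ correspond to the cyclically adjacent pairs of $[0\pi]$ that increase and that are equal, respectively. Lemma \ref{lemcut}(ii) and the last paragraph of the proof of Theorem \ref{thphi} hold verbatim for the numbers of such pairs. Thus each step from $\M$ to $\M'$ preserves all three statistics. \qed

\end{document}
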